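\documentclass[showkeys,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exact vortex polygons and stable angular momenta of a rotating Bose gas with Gaussian repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ spinless bosons that rotate in a two-dimensional harmonic trap and repel each other through a Gaussian potential. Exact diagonalization for $N=16$ has indicated stable states in which a central vortex is surrounded by a pentagon or a hexagon of vortices. We prove that a centered $p$-gon is the global ground-state pattern for every $p\ge4$, on an open set of parameters with long interaction range. All Landau levels are kept and no symmetry is assumed. The mean-field minimizer is unique up to phase and rotation, it is exactly $p$-fold symmetric, and its vortices are singly quantized. For all large $N$, every many-body ground state has angular momentum $L_z\equiv N \pmod p$. The other residue classes lie above a gap that stays open as $N\to\infty$, whereas changing $L_z$ by a fixed multiple of $p$ costs only $O(1/N)$. We also determine the limiting reduced density matrices and conditional probability distribution. The selection rule extends to any interaction range at which the mean-field minimizer is symmetric and forms a single nondegenerate orbit.
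\end{abstract}
\keywords{Bose-Einstein condensation, Vortex polygons, Gaussian interaction, Bogoliubov theory, Conditional probability distribution}
\maketitle

\section{Introduction}

A trapped Bose-Einstein condensate responds to rotation by admitting quantized vortices, which settle into regular arrays \cite{mcw,fet}. Numerical mean-field studies find a sequence of stable patterns with discrete rotational symmetry \cite{br,kmp}. Many-body studies relate these patterns to preferred values of the total angular momentum \cite{ryl,cremon}. Imran and Ahsan \cite{ia} diagonalized the Hamiltonian of $16$ bosons with Gaussian repulsion for $4N\le L_z<5N$. They found two stable states, a centered pentagon at $L_z=71$ and a centered hexagon at $L_z=76$. The role of the interaction range was later examined numerically in Ref.~\cite{range}.

Less has been proved. The many-body ground state is known to converge to a mixture of mean-field minimizers \cite{ls,lnr}, and these can break rotational symmetry \cite{sei}. Bogoliubov theory has been justified around finitely many nondegenerate minimizers \cite{lnss,ns}, whereas a vortex polygon gives a continuous family. For rapid rotation, recent work establishes the triangular lattice \cite{dfs,crystal}. The closest result for few vortices concerns contact interactions in the Thomas--Fermi limit. There Ignat and Millot \cite{im} showed that the rescaled vortex positions approach minimizers of a logarithmic point energy. With computer assistance, Ji, Xu and Yu \cite{jxy} proved that the centered polygon is optimal for this energy with $6$ to $9$ points, and that it is not for $10$ or more. Together these works give limiting positions for $5\le p\le8$. They do not give exact symmetry or uniqueness of the condensate, nor the angular momenta of the many-body ground states.

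Here we prove these properties for the Hamiltonian of Ref.~\cite{ia}, for every $p\ge4$ and all large $N$. We work at long interaction range, where the gas forms two concentric rings. This is a different parameter region from the short range $\sigma=0.1$ used in Ref.~\cite{ia}. At short range our many-body theorem applies under a hypothesis that we do not verify.

Section~\ref{model} defines the model and states the two many-body results that we borrow. Section~\ref{results} states and proves the theorems. Section~\ref{conc} summarizes them and their limits.

\section{The Model}
\label{model}

With the axial motion frozen and in oscillator units, the Hamiltonian in the co-rotating frame is
\begin{equation}
H^{rot}=\sum_{j=1}^N\Big(-\tfrac12\nabla_j^2+\tfrac12{\bf r}_j^2\Big)-\Omega L_z+\frac{g_2}{2\pi\sigma^2}\sum_{i<j}e^{-|{\bf r}_i-{\bf r}_j|^2/2\sigma^2},\qquad 0<\Omega<1 .
\end{equation}
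Put ${\bf r}=\sqrt2\,\sigma x$ and
\begin{equation}
\eps=\frac1{2\sigma^2},\qquad B=\frac\Omega\eps,\qquad \kappa=\frac{(N-1)g_2}{2\pi\sigma^4}.
\end{equation}
Then $H^{rot}=\sigma^2H_N$, where
\begin{equation}
H_N=\sum_jh_j+\frac\kappa{N-1}\sum_{i<j}G(x_i-x_j),\qquad
h=\eps^2(-i\nabla-Bx^\perp)^2+(1-\Omega^2)|x|^2,\qquad G(x)=e^{-|x|^2}.
\end{equation}
We write $(r,\theta)$ for the polar coordinates of $x$, and $\ell=-i\partial_\theta$. The limit $N\to\infty$ is always taken at fixed $(\kappa,B,\eps)$.

Let $E_N(L)$ be the lowest eigenvalue of $H_N$ with $L_z=L$, and let $E_N=\min_LE_N(L)$. A state is \emph{stable} if it is an eigenstate of $L_z$ with energy $E_N$.

\paragraph*{Mean-field energy.}
For normalized $u$ let
\begin{equation}
\mathcal E(u)=\langle u,hu\rangle+\frac\kappa2\big\||u|^2\big\|_G^2,\qquad
\|f\|_G^2=\iint G(x-y)f(x)f(y)\,dx\,dy .
\end{equation}
Since $\widehat G>0$, $\|\cdot\|_G$ is a norm on finite signed measures, and $\|f\|_G\le\|f\|_1$. Minimizers exist because $h$ has compact resolvent. We call a minimizer \emph{nondegenerate} if the kernel of its Hessian on the unit sphere is spanned by the symmetry directions $iu$ and $i\ell u$. For integers $s\ge0$ and $p\ge2$ define
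\begin{equation}
T=e^{2\pi i(\ell-s)/p},\qquad \mathcal T=T^{\otimes N}=e^{2\pi i(L_z-sN)/p}.
\end{equation}
Thus $Tu=u$ says that $u$ contains only angular momenta congruent to $s$ modulo $p$.

\paragraph*{Reduced density matrices and conditional probability.}
The $k$-particle reduced density matrix $\gamma_N^{(k)}$ is normalized to trace one. The conditional probability distribution (CPD) $\mathcal P(x,x_0)$ is the pair density at $(x,x_0)$ divided by the one-particle density at $x_0$.

\paragraph*{Two known results.}
Both hold with any bounded symmetric pair interaction in place of $\kappa G$. Let $e$ be the minimal mean-field energy.

(A) \cite{lnr} We have $E_N/N\to e$. If states $\Psi_N$ have energy $Ne+o(N)$, then along a subsequence every $\gamma_N^{(k)}$ converges in trace norm to $\int|v^{\otimes k}\rangle\langle v^{\otimes k}|\,d\mu(v)$. Here $\mu$ is a probability measure on the mean-field minimizers.

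(B) \cite{lnss} Let $u$ be a minimizer whose Hessian is positive definite on $u^\perp$. Let $\mathcal N_+$ count the particles outside $u$, and let $U_N$ be the map into the Fock space over $u^\perp$ that removes the particles in $u$. The second quantization $\mathbb H$ of half the Hessian has discrete spectrum and a simple lowest eigenvalue. Moreover $\limsup(E_N-Ne)\le\inf\mathbb H$, and on states with $\mathcal N_+\le M$, $1\le M\le N$,
\begin{equation}
\pm\big[U_N(H_N-Ne)U_N^*-\mathbb H\big]\le C\sqrt{M/N}\,(\mathbb H+C).
\label{bog}
\end{equation}
These statements are local and do not use uniqueness of $u$.

\section{Results and Discussion}
\label{results}

\begin{theorem}\label{t1}
Let $s=1$ and $p\ge4$, or let $s=0$ and $p\ge2$. There is a nonempty open set of pairs $(\kappa,B)$, each with associated radii $0<r_1<r_2$, with the following property. Fix $R>r_2$. For all sufficiently small $\eps$, locally uniformly in $(\kappa,B)$:

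(a) The global minimizer $u$ of $\mathcal E$ is unique up to phase and rotation. It is nondegenerate, and $Tu=u$.

(b) Up to $O(e^{-c/\eps})$ in $L^2$, $u$ is a superposition of two modes with angular momenta $s$ and $s+p$. They concentrate on the circles $r=r_1$ and $r=r_2$, and their weights $w_1,w_2$ have positive limits.

(c) In the disc $r\le R$ the zeros of $u$ are exactly the vertices of a regular $p$-gon lying between the two circles, together with the origin if $s=1$. Each zero is nondegenerate and has winding number $+1$.

For $s=1$, one choice of $\kappa$ and $\eps$ gives $p=4,5,\dots,14$ in successive windows of $\Omega$.
\end{theorem}

\begin{theorem}\label{t2}
Let $(\kappa,B,\eps)$ be any parameters for which the conclusion of Theorem~\ref{t1}(a) holds and the $p$-th angular Fourier coefficient of $|u|^2$ is not identically zero. This includes all the parameters of Theorem~\ref{t1}. Let $\Psi_N$ be stable states, with angular momenta $L_N$.

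(a) There is $\Delta>0$ such that
\begin{equation}
\liminf_{N\to\infty}\ \min_{L\not\equiv sN\ ({\rm mod}\ p)}\big[E_N(L)-E_N\big]\ge\Delta .
\end{equation}
In particular $L_N\equiv sN\pmod p$ for all large $N$.

(b) For each integer $k$ we have $E_N(L_N+kp)-E_N\le C_k/N$ for all large $N$.

(c) With $u_\alpha=e^{i\alpha\ell}u$, for every $k\ge1$,
\begin{equation}
\gamma_N^{(k)}\to\int_0^{2\pi}|u_\alpha^{\otimes k}\rangle\langle u_\alpha^{\otimes k}|\,\frac{d\alpha}{2\pi}\qquad\text{in trace norm}.
\label{rdm}
\end{equation}
\end{theorem}

The first four parts below prove Theorem~\ref{t1}, and the fifth proves Theorem~\ref{t2}. Positive constants $c,C$ may change from line to line. In the proof of Theorem~\ref{t1} they are independent of $\eps$ and locally uniform in $(\kappa,B)$.

\paragraph*{Formation of two rings.}
At $\eps=0$ the problem is to minimize
\[
I(\nu)=\int|x|^2d\nu+\frac\kappa2\|\nu\|_G^2
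\]
over probability measures. By strict convexity the minimizer $\nu$ is unique, radial and weakly continuous in $\kappa$. Put $t=|x|^2$. Then $\nu$ is characterized by the conditions that
\begin{equation}
W(t)=t-\lambda+\kappa\int e^{-t-t'}I_0(2\sqrt{tt'})\,d\nu(t')
\end{equation}
is nonnegative on $[0,\infty)$ and vanishes on the support of $\nu$. Here $\lambda$ is a Lagrange multiplier and $I_0$ is the modified Bessel function.

\begin{lemma}\label{rings}
There is an open interval of $\kappa$ on which $\nu$ consists of two circles $t=t_1,t_2$ with $0<t_1<t_2$. These are the only zeros of $W$ on $[0,\infty)$, and $W''(t_j)>0$. On this interval $t_2/t_1$ is continuous and takes every value in $(\varrho_*,\infty)$, for some $\varrho_*<11$.
\end{lemma}

\begin{proof}
We count zeros with Rolle's theorem, in the spirit of total positivity \cite{karlin}. A related count is used for amplitude-constrained channels in Ref.~\cite{dytso}.

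\emph{Counting zeros.} The function $W$ is entire and positive for $t\ge\lambda$. Hence $\nu$ consists of finitely many circles of positive radius, say $n$, and possibly an atom at the origin. Let $\iota=1$ if this atom is present and $\iota=0$ otherwise. Set $J=2n+\iota$, and let $Z$ be the number of zeros of $W$ on $[0,\infty)$, with multiplicity. Positive zeros have even order, so $Z\ge J$.

Let $\mathcal D=\partial_t\,t\,\partial_t$ and $y_j(t)=I_0(2\sqrt{t_jt})$. Then $y_j>0$ and $\mathcal Dy_j=t_jy_j$. The function $F=e^tW$ is $e^t(t-\lambda)$ plus a linear combination of the $y_j$, plus a constant if $\iota=1$. We have
\[
(\mathcal D-t_j)F=y_j^{-1}\big[t\,y_j^2\,(F/y_j)'\big]' .
\]
Each of the two derivatives removes at most one zero from an interval $[0,b]$, and the factor $t$ adds one. So $\mathcal D-t_j$ removes at most one zero.

Applying all $n$ such factors to $F$ leaves $e^t$ times a polynomial of degree $n+1$, plus a constant if $\iota=1$. This function has at most $n+1+\iota$ zeros. Therefore
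\begin{equation}
J\le Z\le J+1 .
\label{JZ}
\end{equation}

\emph{Varying $\kappa$.} By weak continuity of $\nu$, the index $J$ is lower semicontinuous in $\kappa$. By Hurwitz's theorem, $Z$ is upper semicontinuous. For $\kappa<1$ we have $\nu=\delta_0$ and $Z=1$.

For large $\kappa$ we have $J>4$. Indeed, otherwise one component of $\nu$, at some $t$, has weight at least $1/2$. Then
\[
I\ge\tfrac12t+\tfrac18\kappa e^{-2t}I_0(2t)\ge\tfrac12t+c\kappa(1+t)^{-1/2}\ge c\kappa^{2/3},
\]
whereas a uniform disc of radius $\kappa^{1/4}$ gives $I\le C\kappa^{1/2}$.

Let $\kappa_b$ be the least $\kappa$ with $Z\ge5$. Semicontinuity and (\ref{JZ}) give $J=4$ and $Z=5$ there. So $W$ has a simple zero at $0$ and double zeros at $t_1$ and $t_2$.

Let $\kappa_a$ be the largest $\kappa\le\kappa_b$ with $J\le3$. Then $J=Z=4$ on $(\kappa_a,\kappa_b)$, and $J=3$ at $\kappa_a$. It follows that $t_1,t_2$ are continuous on $(\kappa_a,\kappa_b]$. As $\kappa\downarrow\kappa_a$, $t_1$ tends to $0$ and $t_2$ has a positive limit. It remains to show that $t_2<11t_1$ at $\kappa_b$.

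\emph{The ratio at $\kappa_b$.} Put $t_3=1+\lambda>t_2$ and
\[
Q(X)=\prod_{j=1}^3(X-t_j)=X^3-S_1X^2+S_2X-S_3 .
\]
Since $e^t(t-\lambda)=(\mathcal D-t_3)e^t$, we have
\[
(\mathcal D-t_1)(\mathcal D-t_2)F=Q(\mathcal D)e^t=e^tP(t)
\]
for a monic cubic $P$. The function $F$ has five zeros in $[0,t_2]$, three of them in $[0,t_1]$. So $P$ has three roots $z_i\in[0,t_2]$, and we may take $z_1\le t_1$.

For $k=1,2,3$, the polynomial $e^{-t}\mathcal D^ke^t$ equals $t+1$, $t^2+4t+2$ and $t^3+9t^2+18t+6$. If $e_k\ge0$ are the elementary symmetric functions of the $z_i$, comparison of coefficients gives
\begin{equation}
S_1=9+e_1,\qquad S_2=18+4e_1+e_2,\qquad S_3=6+2e_1+e_2+e_3 .
\label{sym}
\end{equation}
Write $q=t_2$ and suppose that $t_1\le q/11$. From $1/t_1<S_2/S_3\le3$ we get $q>11/3$.

If $q\le8$, consider
\[
P(0)=6-2S_1+S_2-S_3=(q-2)(t_1-2)+2+t_3\big[(q-1)(1-t_1)-1\big].
\]
The bracket is at least $(q-1)(11-q)/11-1>0$. Replacing $t_3$ by $q$ gives
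\[
P(0)>q^2-4q+6-t_1(q^2-2q+2)\ge\frac{(8-q)(q-2)(q-3)+18}{11}>0 .
\]
This contradicts $P(0)=-e_3\le0$.

If $q>8$, put $v_i=q-z_i\in[0,q]$, $\Sigma=v_2+v_3$ and $\Pi=v_2v_3$. Note that $v_1\ge10q/11$. By (\ref{sym}),
\begin{align*}
0=Q(q)&=(v_1-1)\Pi-(v_1+2q-2)\Sigma-(2q-2)v_1+12q-6,\\
Q'(q)&=(v_1-4)\Sigma+\Pi-4v_1-6q+18 .
\end{align*}
We have $(2q-2)v_1>12q$ and $v_1+2q-2\ge3(v_1-1)$, so the first line gives $\Pi>3\Sigma$. Since $\Pi\le\Sigma^2/4$, this forces $\Sigma>12$. The second line then gives $Q'(q)>8v_1-6q+6>0$. But $Q'(q)=(q-t_1)(q-t_3)<0$, a contradiction.
\end{proof}

We now choose the parameters. Put $r_j=\sqrt{t_j}$, $m_1=s$ and $m_2=s+p$. Take $\kappa$ in the interval of Lemma~\ref{rings}, and $B>0$ such that
\begin{equation}
|Bt_j-m_j|<\tfrac12,\qquad j=1,2 .
\label{window}
\end{equation}
This is an open condition. For $s=1$ it can be met exactly when $(2p+1)/3<t_2/t_1<2p+3$, and for $s=0$ when $t_2/t_1>2p-1$. Lemma~\ref{rings} supplies such a ratio in every case of Theorem~\ref{t1}. For $s=1$, a single ratio in $(10,11)$ serves all of $p=4,\dots,14$.

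\paragraph*{The two condensate modes.}
As in Ref.~\cite{seidm}, we first minimize ${\rm tr}\,h\gamma+\frac\kappa2\|\rho_\gamma\|_G^2$ over one-body density matrices $\gamma$. By strict convexity in the density, all minimizers have the same density $\rho$, which is radial. The range of a minimizer lies in the kernel of
\begin{equation}
A=\eps^2(-i\nabla-Bx^\perp)^2+V\ge0,\qquad V=(1-\Omega^2)r^2+\kappa\,G*\rho-\lambda_\eps ,
\end{equation}
where $\lambda_\eps$ is chosen to make the lowest eigenvalue zero.

Dropping the kinetic energy gives a lower bound on the minimum, and mixtures of narrow wave packets give a matching upper bound. Hence $\rho\to\nu$ weakly as $\eps\to0$. Consequently $\lambda_\eps\to\lambda$ and $V\to W(r^2)$ locally with all derivatives, while $V\ge r^2/2-C$. In the sector $\ell=m$ the operator $A$ becomes
\[
A_m=-\eps^2(\partial_r^2+r^{-1}\partial_r)+V+\eps^2b_m,\qquad b_m=(m/r-Br)^2 .
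\]

\begin{lemma}\label{modes}
For small $\eps$, the kernel of $A$ is spanned by two normalized functions $\phi_j=a_j(r)e^{im_j\theta}$ with $a_j>0$ for $r>0$. On its orthogonal complement $A\ge c\eps^2$. Each $a_j$ is $O(e^{-c/\eps})$ in $L^2$ outside any fixed neighborhood of the circle $r=r_j$. Finally $\rho=w_1a_1^2+w_2a_2^2$, and the $w_j$ tend to the weights of $\nu$.
\end{lemma}

\begin{proof}
Choose thin annuli $U_j$ around the two circles, of fixed width $d$. By (\ref{window}) we can arrange that $b_m\ge b_{m_j}+c$ on $U_j$ for all $m\ne m_j$. We can also arrange that $\partial_r^2W(r^2)\ge c$ there.

After conjugation by $\sqrt r$, the Dirichlet restriction of $A_{m_j}$ to $U_j$ is a one-dimensional Schr\"odinger operator with convex potential. Its first gap is therefore at least $3\pi^2\eps^2/d^2$ \cite{lavine}. Its lowest eigenvalue is nonnegative, since $A\ge0$. Thus, for some $c_1>0$, the Dirichlet restriction of $A$ to $U_j$ has at most one eigenvalue below $c_1\eps^2$, and it lies in the sector $m_j$.

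Away from the two circles $V\ge c$. By Agmon's estimate \cite{agmon}, eigenfunctions of $A$ with eigenvalue below $c_1\eps^2$ are exponentially small there. Cutting them off to $U_1\cup U_2$ changes their norms and energies by $O(e^{-c/\eps})$. By the min-max principle, $A$ has at most two eigenvalues below $c_1\eps^2/2$. Moreover, a corresponding eigenfunction in a sector $m\ne m_j$ is exponentially small on $U_j$.

The density $\rho$ has weight near both circles. So the kernel contains a function from each of the sectors $m_1$ and $m_2$, and these exhaust the two eigenvalues. They are the ground states of the $A_{m_j}$, and hence have positive radial parts. The cross term $\phi_1\bar\phi_2$ does not occur in $\rho$, because $\rho$ is radial.
\end{proof}

In particular the overlap $\delta=\int a_1a_2\,dx$ is $O(e^{-c/\eps})$.

\paragraph*{Uniqueness and exact symmetry.}
Completing the square gives, for normalized $u$,
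\begin{equation}
\mathcal E(u)={\rm const}+\langle u,Au\rangle+\frac\kappa2\|\Phi\|_G^2,\qquad\Phi=|u|^2-\rho .
\label{square}
\end{equation}
For the trial state $\sqrt{w_1}\phi_1+\sqrt{w_2}\phi_2$, the last two terms add up to at most $\kappa\delta^2/2$.

Write any minimizer as $u=c_1\phi_1+c_2\phi_2+\xi$ with $\xi\perp\phi_1,\phi_2$. Since $m_1\neq m_2$, a phase and a rotation make $c_1,c_2\ge0$. Define $\tau$ by
\[
c_1^2=(1-\|\xi\|^2)(w_1+\tau),\qquad c_2^2=(1-\|\xi\|^2)(w_2-\tau).
\]
Equation (\ref{square}) and Lemma~\ref{modes} give $\|\xi\|\le C\delta/\eps$ and $\|\Phi\|_G\le\delta$. In $L^1$ we have $\Phi=\tau(a_1^2-a_2^2)+O(\delta/\eps)$. Also $\|a_1^2-a_2^2\|_G\ge c$, because $a_1^2$ and $a_2^2$ converge to different measures. Hence every minimizer, after a phase and a rotation, lies in the convex set
\begin{equation}
|\tau|+\|\xi\|\le C\delta/\eps .
\label{ball}
\end{equation}

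On this set the map $(\tau,\xi)\mapsto\Phi\in L^1$ has bounded first and second derivatives, and $\|\Phi\|_1\le C\delta/\eps$. Its derivative in a direction $(\tau',\xi')$ is
\[
\Phi'=\tau'(a_1^2-a_2^2)+O\big(\|\xi'\|+|\tau'|\delta/\eps\big).
\]
So $|\tau'|\le C(\|\Phi'\|_G+\|\xi'\|)$. The second derivative of $\mathcal E$ in this direction is therefore at least
\[
c\eps^2\|\xi'\|^2+\kappa\|\Phi'\|_G^2-C(\delta/\eps)\big(\tau'^2+\|\xi'\|^2\big)\ge c\eps^2\big(\tau'^2+\|\xi'\|^2\big).
\]
Thus $\mathcal E$ is strictly convex on (\ref{ball}) and has exactly one minimizer there.

The operator $T$ fixes $\phi_1$ and $\phi_2$, and it preserves both (\ref{ball}) and $\mathcal E$. Uniqueness forces $Tu=u$.

The directions $iu$ and $i\ell u$ change $(\arg c_1,\arg c_2)$ along the independent vectors $(1,1)$ and $(m_1,m_2)$. So they complement the tangent space of the slice $c_1,c_2>0$, on which the Hessian is positive. This proves nondegeneracy, and with it parts (a) and (b) of Theorem~\ref{t1}.

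\paragraph*{Positions of the vortices.}
The zeros lie where $u$ is exponentially small, so we need a pointwise relative bound on $\xi$.

\emph{The radial profiles.} Put $\tilde a=a_1/r^s$. This function is smooth and positive, and it solves
\[
\eps^2\Big(\tilde a''+\frac{2s+1}r\tilde a'\Big)=\big[V+\eps^2(B^2r^2-2sB)\big]\tilde a .
\]
For fixed $\eta>0$ and small $\eps$ the bracket is positive on $[0,r_1-\eta]$, so $\tilde a$ increases there. Harnack's inequality on scale $\eps$ gives
\begin{equation}
|\tilde a'|\le C\tilde a/\eps\ \text{ on }[0,R+1],\qquad |a_j'|\le Ca_j/\eps\ \text{ on }[r_1/2,R+1].
\label{harnack}
\end{equation}
Local elliptic estimates give $a_j\le\eps^{-C}$ everywhere.

The Wronskian $\omega=r(a_1a_2'-a_2a_1')$ vanishes at $0$ and $\infty$, and
\[
\omega'=p\Big(\frac{m_1+m_2}{r^2}-2B\Big)r\,a_1a_2 .
\]
The bracket changes sign once, from positive to negative. So $\omega>0$, and $a_2/a_1$ is strictly increasing. By Lemma~\ref{modes} and (\ref{harnack}), this ratio is exponentially small at $r_1$ and exponentially large at $r_2$.

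Now integrate $\omega'$ over an interval of length $\eps$ adjacent to $r$, on the side away from the sign change. With (\ref{harnack}) this gives $\omega\ge c\eps^2a_1a_2$, that is,
\begin{equation}
\big(\log(a_2/a_1)\big)'\ge c\eps^2\qquad\text{on }[r_1,r_2].
\label{trans}
\end{equation}

\emph{The remainder.} The Euler--Lagrange equation has the form $(A+v)u=0$, where $v$ is $\kappa G*\Phi$ minus a constant, and $\|v\|_\infty\le C\delta/\eps$. Since $A\phi_j=0$, Kato's inequality gives
\begin{equation}
(-\eps^2\Delta+V-|v|)\,|\xi|\le|v|\,(a_1+a_2).
\label{kato}
\end{equation}
Fix $c_0>0$ with $\delta\le e^{-2c_0/\eps}$. By (\ref{ball}) and local elliptic estimates, $|\xi|\le e^{-c_0/\eps}$ for $r\le R+1$.

For a small fixed $\eta>0$ define
\[
\beta=\tilde a^{1-\eta}\ \text{ for }r\le r_1,\qquad\beta=a_1^{1-\eta}+a_2^{1-\eta}\ \text{ for }r>r_1 .
\]
On the annuli $|r-r_j|\le\eta$, concentration and (\ref{harnack}) give $\beta\ge e^{-C\eta/\eps}$, with $C$ independent of $\eta$. Everywhere we have $a_1+a_2\le\eps^{-C}\beta$.

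If $a>0$ satisfies $\eps^2\Delta a\le Ua$, then $\eps^2\Delta a^{1-\eta}\le(1-\eta)Ua^{1-\eta}$ by concavity. Apply this to the $a_j$, and to $\tilde a$ using $\tilde a'\ge0$. Outside the two annuli we obtain, for small $\eps$,
\[
(-\eps^2\Delta+V-|v|)\beta\ge\tfrac12\eta V\beta\ge c_\eta\beta .
\]
By (\ref{kato}) and the maximum principle, $|\xi|\le e^{-(c_0-C\eta)/\eps}\beta$.

For $r\le R+1$, (\ref{harnack}) also gives $\beta\le e^{C\eta/\eps}(\tilde a+a_2)$. Choose $\eta$ small and apply the interior gradient estimate on balls of radius $\eps$. The result is
\begin{equation}
|\xi|+|\nabla\xi|\le e^{-c/\eps}(\tilde a+a_2),\qquad r\le R .
\label{rel}
\end{equation}
If $s=1$, then $T\xi=\xi$ forces $\xi(0)=0$. Integrating (\ref{rel}) along rays, where $\tilde a$ increases, gives $|\xi|\le e^{-c/\eps}r\tilde a$ for $r\le r_1/2$. So for both values of $s$ we have $|\xi|\le e^{-c/\eps}(a_1+a_2)$ on the whole disc.

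\emph{The zeros.} For $0<r\le R$ we can now write
\begin{equation}
u=c_1\phi_1\,(1+\zeta+g),\qquad\zeta=\frac{c_2a_2}{c_1a_1}e^{ip\theta},\qquad|g|\le e^{-c/\eps}(1+|\zeta|).
\label{zeta}
\end{equation}
Any zero other than the origin must satisfy $|1+\zeta|\le1/4$.

Over the annulus $1/2\le|\zeta|\le2$, the map $x\mapsto\zeta$ is an orientation-preserving $p$-fold covering. By (\ref{trans}) its inverse differential is $O(\eps^{-2})$. The function $g$ is invariant under rotation by $2\pi/p$, so it is a function of $\zeta$. By (\ref{harnack}) and (\ref{rel}), its $\zeta$-gradient is $O(e^{-c/\eps})$.

Hence $\zeta\mapsto-1-g(\zeta)$ is a contraction of the disc $|1+\zeta|\le1/4$. Its unique fixed point lifts to the $p$ vertices of a regular polygon. Each is a nondegenerate zero of winding number $+1$.

At the origin, (\ref{rel}) gives $u(0)\ne0$ if $s=0$. If $s=1$, it shows that $\nabla u(0)$ equals $c_1\tilde a(0)\nabla(x_1+ix_2)$ up to a small relative error. This proves (c) and completes the proof of Theorem~\ref{t1}.

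On the circle $|\zeta|=1$, Eq.~(\ref{zeta}) gives
\begin{equation}
|u|^2=2c_1^2a_1^2\big[1+\cos p\theta+O(e^{-c/\eps})\big].
\label{circle}
\end{equation}
So the hypotheses of Theorem~\ref{t2} hold for these parameters.

\paragraph*{Stable and unstable angular momenta.}
We now prove Theorem~\ref{t2}. Constants may depend on $\kappa$, $B$ and $\eps$, but not on $N$.

Part (c) follows from (A). The matrices $\gamma_N^{(k)}$ are rotation invariant, so $\mu$ may be averaged over rotations. The limit is then unique, and the whole sequence converges.

For (a) and (b) we use the following identity. If $\Psi$ is an eigenvector of $H_N$ with eigenvalue $E$, and $F$ is a smooth, bounded, real function with bounded gradient, then
\begin{equation}
\langle F\Psi,(H_N-E)F\Psi\rangle=\eps^2\int|\nabla F|^2|\Psi|^2 .
\label{ims}
\end{equation}
By hypothesis there is a smooth, compactly supported function $\chi=b(r)e^{ip\theta}$ with $X_0=\langle u,\chi u\rangle>0$.

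\emph{Proof of (b).} We use the trial states of Horsch and von der Linden \cite{hvl}; see also Ref.~\cite{kt}. Multiplication by $X=N^{-1}\sum_j\chi(x_j)$ raises $L_z$ by $p$. For $k\ge1$, part (c) gives
\[
\|X^k\Psi_N\|^2=\|\bar X^k\Psi_N\|^2\to X_0^{2k}.
\]
The expectations of $H_N-E_N$ in $X^k\Psi_N$ and $\bar X^k\Psi_N$ are nonnegative. Apply (\ref{ims}) to the real and imaginary parts of $X^k$. It shows that the two expectations add up to $2\eps^2\int|\nabla X^k|^2|\Psi_N|^2\le C_k/N$. This proves (b).

\emph{Proof of (a), step 1: pinning the orientation.} The rotational zero mode prevents a direct use of (B). We remove it with a perturbation that commutes with $\mathcal T$. Let $f={\rm Im}\,\chi$ and $Y=(N-1)^{-1/2}\sum_jf(x_j)$. For $0<\eta<1$ put
\[
H_N^\eta=H_N+\frac\eta{N-1}\sum_{i<j}f(x_i)f(x_j)=H_N+\tfrac12\eta Y^2+O(\eta).
\]
Let $E_N^\eta$ be its lowest eigenvalue. A prime will denote the lowest eigenvalue on the orthogonal complement of the $\mathcal T$-invariant states. We claim that, uniformly in $N$,
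\begin{equation}
E_N^\eta\ge E_N-C\eta,\qquad (E_N^\eta)'\le E_N'+C\sqrt\eta .
\label{pin}
\end{equation}
The first inequality is immediate.

For the second, let $\Psi$ be an eigenvector of $H_N$ and $L_z$ that realizes $E_N'$, and let $F=\exp(-\sqrt\eta\,Y^2/2)$. The function $F$ is symmetric and commutes with $\mathcal T$. It satisfies $|\nabla F|^2\le C\eta Y^2F^2$. By (\ref{ims}),
\[
\langle F\Psi,(H_N^\eta-E_N')F\Psi\rangle\le C\eta\int(Y^2+1)F^2|\Psi|^2 .
\]
Since $|\Psi|^2$ is rotation invariant, the phase of $\sum_j\chi(x_j)$ is uniformly distributed, given its modulus. For all $a\ge0$,
\[
\int_0^{\pi/2}a\sin^2\!\varphi\,e^{-a\sin^2\varphi}\,d\varphi\le C\int_0^{\pi/2}e^{-a\sin^2\varphi}\,d\varphi ,
\]
as one sees from $2\varphi/\pi\le\sin\varphi\le\varphi$. Therefore $\sqrt\eta\int Y^2F^2|\Psi|^2\le C\|F\Psi\|^2$, and (\ref{pin}) follows.

\emph{Step 2: the pinned Hamiltonian.} The mean-field energy of $H_N^\eta$ is $\mathcal E(v)+\frac\eta2\langle v,fv\rangle^2$, and $|\langle u_\alpha,fu_\alpha\rangle|=X_0|\sin p\alpha|$. Its minimum is still $e$. Up to phase, its minimizers are $u$ and $u_{\pi/p}$. The added term is positive at second order along the rotational zero mode. So (B) applies at $u$, with a Bogoliubov Hamiltonian $\mathbb H^\eta$.

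Since $Tu=u$, the map $U_N$ carries $\mathcal T$ to the second quantization of $T$, which we also call $\mathcal T$. We show that
\begin{equation}
\liminf_{N\to\infty}\big[(E_N^\eta)'-Ne\big]\ge\inf\nolimits'\mathbb H^\eta ,
\label{low}
\end{equation}
where $\inf'$ is taken on the orthogonal complement of the $\mathcal T$-invariant states.

Pass to a subsequence realizing the left side, which we may assume finite, and let $\Psi$ be the corresponding eigenvectors. Rotation by $\pi/p$ preserves $H_N^\eta$ and $\mathcal T$, and it exchanges the two minimizers. So we may assume that the measure in (A) gives weight at least $1/2$ to $u$. By (A), all moments of $\mathcal N_+/N$ converge to those of a law with mass at least $1/2$ at zero.

Fix a small $\vartheta>0$. Let $\Theta$ be a smooth function of $\mathcal N_+/N$ that equals $1$ below $\vartheta/2$ and $0$ above $\vartheta$. Then $\|\Theta\Psi\|^2\ge1/3$ for large $N$, and $\Theta$ commutes with $\mathcal T$. The terms of $H_N^\eta$ that change $\mathcal N_+$ change it by at most two, and they have norm $O(N)$. Hence
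\[
\big\langle\Theta\Psi,\big(H_N^\eta-(E_N^\eta)'\big)\Theta\Psi\big\rangle=\tfrac12\big\langle\Psi,[\Theta,[H_N^\eta,\Theta]]\Psi\big\rangle=O(\vartheta^{-2}N^{-1}).
\]
Apply (\ref{bog}) to $\Theta\Psi$, then let $N\to\infty$ and $\vartheta\to0$. This proves (\ref{low}).

\emph{Step 3: a gap independent of $\eta$.} Split $u^\perp=\mathfrak h_0\oplus\mathfrak h_1$, where $\mathfrak h_0$ is the $T$-invariant part. The Hessian is $T$-invariant, so it has no cross terms, and $\mathbb H^\eta=\mathbb H_0^\eta+\mathbb H_1$.

The $\eta$-term of the Hessian in a direction $\xi$ depends only on $\langle fu,\xi\rangle$, and $fu$ is $T$-invariant. So $\mathbb H_1$ does not depend on $\eta$. It has a simple ground state and a gap $\Delta>0$.

This ground state is $\mathcal T$-invariant. To see this, multiply the pairing term by $y\in[0,1]$. The Hessian becomes $\frac{1+y}2{\rm Hess}(\xi)+\frac{1-y}2{\rm Hess}(i\xi)$, which is positive definite. So the ground state stays simple and depends continuously on $y$. Its $\mathcal T$-eigenvalue is a $p$-th root of unity and therefore constant. At $y=0$ the ground state is the vacuum, for which this eigenvalue is $1$.

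Since $\mathcal T$ acts trivially on the Fock space over $\mathfrak h_0$, we conclude that $\inf'\mathbb H^\eta\ge\inf\mathbb H^\eta+\Delta$. Together with (\ref{pin}), (\ref{low}) and the upper bound in (B), this gives
\[
\liminf_{N\to\infty}(E_N'-E_N)\ge\Delta-C\sqrt\eta .
\]
Letting $\eta\to0$ completes the proof of Theorem~\ref{t2}.

\paragraph*{Internal structure and comparison with exact diagonalization.}
By (\ref{rdm}), the eigenvalues of the limiting single-particle density matrix are the weights of the angular momentum components of $u$. They vanish unless $m\equiv s\pmod p$. For the centered polygons of Theorem~\ref{t1}, the components $m=1$ and $m=p+1$ carry all but an exponentially small fraction of the particles.

The one- and two-particle densities converge in $L^1$. The CPD formed from their limits is
\begin{equation}
\mathcal P(x,x_0)=\frac{\int_0^{2\pi}|u_\alpha(x)|^2|u_\alpha(x_0)|^2\,d\alpha}{\int_0^{2\pi}|u_\alpha(x_0)|^2\,d\alpha}.
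\end{equation}
It is exactly $p$-fold symmetric in $x$ for every reference point $x_0\ne0$. When both points lie on the circle $|\zeta|=1$, Eq.~(\ref{circle}) makes it proportional to
\[
1+\tfrac12\cos p(\theta-\theta_0)+O(e^{-c/\eps}).
\]
The polygon therefore appears in the CPD as $p$ minima of finite depth, even in a stable state.

The data of Ref.~\cite{ia} have the same arithmetic structure. The stable angular momenta found there are
\[
71=16+11\cdot5\quad(p=5),\qquad 76=16+10\cdot6\quad(p=6),
\]
and both satisfy $L_z\equiv N\pmod p$. The dominant single-particle angular momenta reported there are $1$, $6$ and $7$, which are the values $1$ and $p+1$. This is only a consistency check, since we have not shown that $N=16$ and $\sigma=0.1$ fall under our theorems.

\section{Summary and conclusion}
\label{conc}

For harmonically trapped bosons with Gaussian repulsion, a central vortex surrounded by a regular $p$-gon is the global mean-field ground state on an open set of parameters, for every $p\ge4$. The symmetry is exact, and the state is unique up to phase and rotation. A single gas passes through the centered pentagon and then the centered hexagon as the rotation increases. For all large $N$, the stable many-body states obey $L_z\equiv N\pmod p$. Near the stable angular momentum, the lowest states in this residue class have excitation energies $O(1/N)$, while all other classes stay above a fixed gap.

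The unconditional results require a long interaction range, and we give no explicit threshold for $\sigma$ or $N$. In this regime the polygon lies in the low-density gap between two rings. We have not treated the transitions between neighboring windows of $\Omega$. To extend the selection rule to short range, it suffices to verify the mean-field hypotheses of Theorem~\ref{t2}.

\end{document}
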